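\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defnintro}[thmintro]{Definition}
\newtheorem{defn}[lemma]{Definition}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Ft}{\widetilde{\mathcal{F}}}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\vol}{Vol}

\title{The Gromov norm of taut foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be a codimension one foliation of a closed oriented $3$-manifold $M$. The Gromov norm $\|M\|_\F$ of $\F$ is the infimum of the $\ell^1$-norms of the fundamental cycles of $M$ that are transverse to $\F$. It was introduced by Calegari, who showed that it can exceed the simplicial volume $\|M\|$ even when $\F$ is taut. We prove that the two invariants are universally comparable: $\|M\|\leq \|M\|_\F\leq 7\,\|M\|$ for every taut, and more generally every Reebless, foliation. In particular, the norm of a taut foliation of a hyperbolic manifold is bounded linearly by the volume, and the norm of a taut foliation of a graph manifold is zero.
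\end{abstract}

\maketitle

\section*{Introduction}

The $\ell^1$-seminorm $\|\alpha\|$ of a real singular homology class $\alpha$ is the infimum of $\sum|a_i|$ over the cycles $\sum a_i\sigma_i$ representing $\alpha$. Its value on the fundamental class of a closed oriented manifold $M$ is the simplicial volume $\|M\|$~\cite{Gromov}. For a hyperbolic $3$-manifold one has $\|M\|=\vol(M)/v_3$, where $v_3$ is the volume of the regular ideal tetrahedron.

When $M$ carries a foliation, one can ask that the simplices be in good position with respect to the leaves. This leads to the following invariant, due to Calegari~\cite{Cal:norm}.

\begin{defnintro}
Let $\F$ be a codimension one foliation of $M$. A singular simplex $\sigma\colon\Delta^n\to M$ is \emph{transverse} if the foliation that $\F$ induces on $\Delta^n$ is topologically conjugate to the foliation by level sets of an affine (possibly constant) function. For $\alpha\in H_n(M;\R)$ we set
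$$
\|\alpha\|_\F=\inf\Big\{\sum|a_i|\ :\ \Big[\sum a_i\sigma_i\Big]=\alpha,\ \text{every $\sigma_i$ is transverse}\Big\}.
$$
The \emph{Gromov norm} of $\F$ is $\|M\|_\F=\|[M]\|_\F$.
\end{defnintro}

Clearly $\|M\|\leq\|M\|_\F$, and with Reeb components the right-hand side can be made arbitrarily large~\cite{Cal:norm}. For a taut foliation of a $3$-manifold, the difference between the two numbers reflects the branching of the leaf space of the lifted foliation $\Ft$ of the universal cover. A foliation of a hyperbolic manifold is \emph{asymptotically separated} if some leaf of $\Ft$ has a hyperbolic half-space on each of its sides.

\begin{thmintro}[\cite{Cal:norm}]\label{calegari:thm}
Let $\F$ be a taut foliation of a closed oriented $3$-manifold $M$.
\begin{enumerate}
\item If the leaf space of $\Ft$ branches in at most one direction, then $\|M\|_\F=\|M\|$.
\item If $M$ is hyperbolic and $\F$ is asymptotically separated, then $\|M\|_\F>\|M\|$.
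\end{enumerate}
\end{thmintro}

The strict inequality comes from Jungreis' description of the almost minimal cycles of a hyperbolic manifold~\cite{Jungreis}. Its analogue for cusped manifolds was studied by Kuessner~\cite{Kuessner}. We refer to~\cite{Cal:problems} for problems about this invariant.

These results leave open how large the norm of a taut foliation can be, and in particular whether $\|M\|_\F/\|M\|$ is universally bounded. For a fixed atoroidal manifold, Gabai~\cite{Gabai} constructed a triangulation with respect to which every taut foliation can be put in normal form. The size of a triangulation is however not controlled by the volume, since there are infinitely many hyperbolic manifolds of bounded volume. We show here that a universal bound exists. Our convention on Reebless foliations, which excludes spherical leaves, is recalled in Subsection~\ref{reebless:sub}.

\begin{thmintro}\label{main:thm}
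Let $\F$ be a Reebless foliation of a closed oriented $3$-manifold $M$. Then
$$
\|M\|\leq\|M\|_\F\leq 7\,\|M\| .
$$
Moreover, $\|\alpha\|\leq\|\alpha\|_\F\leq 4\,\|\alpha\|$ for every $\alpha\in H_2(M;\R)$.
\end{thmintro}

We do not claim that $7$ is optimal. The best constant is larger than $1$ by Theorem~\ref{calegari:thm}. Here are two consequences.

\begin{corintro}\label{volume:cor}
Let $M$ be a closed oriented hyperbolic $3$-manifold. Every taut foliation $\F$ of $M$ satisfies
$$
\frac{\vol(M)}{v_3}\leq\|M\|_\F\leq\frac{7\vol(M)}{v_3}.
$$
In particular, the norms of all the taut foliations of all the closed hyperbolic Dehn fillings of a given cusped hyperbolic manifold have a common upper bound.
\end{corintro}

\begin{corintro}\label{graph:cor}
A Reebless foliation of a closed oriented $3$-manifold $M$ has zero Gromov norm if and only if $M$ is a graph manifold.
\end{corintro}

To make a simplex transverse, one has to cut it wherever its edges are forced to change direction in the leaf space. There is no bound on the number of these changes. The point of the proof is that almost all the cuts cost nothing, because of the following fact. Two leaves of $\Ft$ are \emph{incomparable} if no transversal meets both of them.

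\begin{thmintro}\label{stabilizer:thm}
Let $\F$ be a Reebless foliation of a closed oriented $3$-manifold $M$, and let $\lambda,\mu$ be incomparable leaves of $\Ft$. Then the group of the elements of $\pi_1(M)$ that preserve both $\lambda$ and $\mu$ is virtually abelian.
\end{thmintro}

Related results on the stabilizers of finite branch loci of leafwise hyperbolic foliations were obtained by Kano~\cite{Kano} by means of universal circles. We use instead an intersection number in the universal cover.

The principle that cutting along amenable subgroups does not affect the $\ell^1$-seminorm is due to Gromov~\cite{Gromov}. Our way of applying it is modelled on the argument of Bucher, Burger, Frigerio, Iozzi, Pagliantini and Pozzetti for graphs of groups~\cite{BBFIPP}, where a simplex contributes only near its centre in the Bass--Serre tree. In our setting the tree is not simplicial and its points may have non-amenable stabilizers. The role of the edge groups is played by the stabilizers of the pairs of non-separated leaves.

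\subsection*{Plan of the paper}
Section~\ref{prelim:sec} associates to a Reebless foliation an oriented tree and some complexes of monotone chains. Theorem~\ref{stabilizer:thm} is proved in Section~\ref{stabilizer:sec}. In Section~\ref{realization:sec} we turn monotone cycles into transverse ones. In Section~\ref{cutting:sec} we replace every tetrahedron with a monotone chain of norm at most $7$, and we deduce Theorem~\ref{main:thm} and its corollaries.

\section{Preliminaries}\label{prelim:sec}

Throughout the paper $M$ is a closed connected oriented $3$-manifold with universal cover $\Mt$ and fundamental group $\Gamma$. Chains and homology have real coefficients, unless we say otherwise.

\subsection{Reebless foliations}\label{reebless:sub}
Our foliations have smooth leaves and a continuous tangent plane field. Up to isotopy this is no restriction~\cite{Cal:smoothing}. We call $\F$ \emph{Reebless} if, after passing if necessary to the double cover where it is co-orientable, it has no Reeb components and no spherical leaves. Every taut foliation is Reebless, apart from those that are finitely covered by the product foliation of $S^2\times S^1$.

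We fix a Reebless foliation $\F$, and denote by $p\colon\Mt\to L$ the projection onto the leaf space of $\Ft$. We use the same symbol for a leaf and for the corresponding point of $L$. We need the following classical facts, which go back to Novikov, Rosenberg, Palmeira, and Haefliger and Reeb (see~\cite{Novikov,Palmeira,HR} and~\cite[Chapter 4]{Cal:book}).
\begin{enumerate}
\item[(F1)] The manifold $\Mt$ is contractible, the leaves of $\Ft$ are properly embedded planes, and $L$ is a simply connected, second countable, possibly non-Hausdorff $1$-manifold.
\item[(F2)] For every embedded compact interval $I\subset L$, the map $p^{-1}(I)\to I$ is a trivial bundle with fibre $\R^2$.
\item[(F3)] There is a local homeomorphism $h\colon L\to\R$.
\end{enumerate}

We orient $L$ by means of $h$, and write $\lambda<\mu$ if there is a positively oriented embedded interval from $\lambda$ to $\mu$. This is a partial order. Each $\gamma\in\Gamma$ preserves it or reverses it, and accordingly we set $\varepsilon(\gamma)=1$ or $\varepsilon(\gamma)=-1$.

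\subsection{The tree of a foliation}
Two points $\lambda,\mu\in L$ have the same \emph{lower germ} if there is $\nu$ below both such that the open intervals $(\nu,\lambda)$ and $(\nu,\mu)$ coincide. \emph{Upper germs} are defined in the same way. Two distinct points are non-separated precisely when they have the same lower germ or the same upper germ. A \emph{cataclysm} is the set of all the points with a given lower (or upper) germ, provided that there are at least two.

It is standard that $L$ can be replaced by an order tree (compare~\cite{Barbot,RS}). We use the following version. For every cataclysm, detach its members from their common germ, and close up the germ with a new point, called the \emph{centre}. Then join the centre to each member by a new segment, called a \emph{spoke}. A spoke is oriented from the centre to the member if the common germ is a lower one, and in the opposite way otherwise. Thus every interval of $L$ becomes a coherently oriented arc. We call the result $T_0$.

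To see that $T_0$ is a tree, cover $L$ by open intervals $J_1,J_2,\dots$ so that each $L_k=J_1\cup\dots\cup J_k$ is connected. As $L$ is simply connected, $J_{k+1}\cap L_k$ is an interval. So $L_{k+1}$ is obtained by attaching at most two half-open intervals to $L_k$, and by induction $L_k$ contains only finitely many non-separated pairs. The construction applied to $L_k$ gives a finite tree without its endpoints. The part of $T_0$ made of the points of $L_k$, their spokes and the centres of these spokes is obtained from this finite tree by inserting countably many coherently oriented segments in its edges. Hence it is again such a tree, and $T_0$ is the increasing union of these parts.

In particular only countably many points of $L$ belong to a cataclysm. Choose a point $\lambda_0$ that does not. For every $\gamma\in\Gamma$ attach to $T_0$ a further segment at $\gamma\lambda_0$, the \emph{hair} of $\gamma$. It is oriented away from $\gamma\lambda_0$ if $\varepsilon(\gamma)=1$, and towards it otherwise. We denote the resulting oriented tree by $T$. The group $\Gamma$ acts on $T$, and $\gamma$ preserves or reverses the orientation according to $\varepsilon(\gamma)$.

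Any two points of $T$ are joined by a unique arc, and any finite set spans a finite tree. Every direction at a point of $T$ has a \emph{type}: it points either up or down. At a centre, all the spokes have the same type, and the germ is the only direction of the other type.

\begin{defn}
A \emph{turn} at a point of $T$ is an unordered pair of distinct directions of the same type. An arc \emph{takes} the turn if it contains the point in its interior and leaves it in these two directions.
\end{defn}

A turn either consists of two spokes at a centre, or involves a hair. By the description above, every arc takes finitely many turns. An arc that takes no turn is \emph{monotone}. Increasing arcs define a partial order on $T$, which restricts to the given order on $L$.

\subsection{Monotone chains}
Let $V$ be the disjoint union of $\Gamma$ and of the set of turns. Each element $v\in V$ has a \emph{position} $\pi(v)\in T$: the position of $\gamma\in\Gamma$ is the free end of its hair, and the position of a turn is the point where it is based. The action of $\Gamma$ on $V$ need not be free, so we also consider the set $Y=\Gamma\times V$ with the diagonal action. We denote by $q\colon Y\to V$ the projection, and set $\pi(y)=\pi(q(y))$.

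For $X=V$ or $X=Y$, let $K(X)$ be the simplicial complex whose simplices are the finite subsets of $X$ with pairwise comparable positions (equal positions are comparable). A tuple in $X^{n+1}$ is \emph{monotone} if its entries span a simplex of $K(X)$. The monotone tuples form the basis of a chain complex $C_*(X)$, the ordered chain complex of $K(X)$. We endow it with the $\ell^1$-norm.

\begin{lemma}\label{contractible:lemma}
The complexes $K(V)$ and $K(Y)$ are contractible.
\end{lemma}
\begin{proof}
Call a finite set $A\subset X$ \emph{full} if, whenever an arc between two points of $\pi(A)$ takes a turn, the position of this turn lies in $\pi(A)$. Every finite set is contained in a full one: add one element for each such turn, and note that the spanned tree does not change. It is therefore enough to show that a non-empty full set $A$ spans a contractible subcomplex.

We argue by induction on $|A|$, the case $|A|=1$ being trivial. It suffices to find $y\in A$ such that the link of $y$ is a cone and $A\setminus\{y\}$ is full. If two elements of $A$ have the same position, either of them will do.

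Otherwise, choose $y$ so that $\pi(y)$ is an endpoint of the tree spanned by $\pi(A)$. Then $A\setminus\{y\}$ is full. Suppose, by symmetry, that this tree leaves $\pi(y)$ downwards. No element of $A$ lies above $y$, and by fullness some element lies below $y$. Let $y'$ be maximal among the latter. If an element $y''$ below $y$ were not comparable with $y'$, the arc from $\pi(y')$ to $\pi(y'')$ would take a turn at a point strictly between $\pi(y')$ and $\pi(y)$. Since $A$ is full, this contradicts the choice of $y'$. Hence the link of $y$ is a cone with apex $y'$.
\end{proof}

Thus $C_*(Y)$ is a free resolution of the trivial $\R\Gamma$-module $\R$. The same holds for the singular complex of $\Mt$, and for the homogeneous bar complex $B_*(\Gamma)$, whose basis in degree $n$ is $\Gamma^{n+1}$. The homologies of the complexes of coinvariants $C_*(Y)_\Gamma$ and $B_*(\Gamma)_\Gamma$ are therefore canonically identified with $H_*(M)$. For $\alpha\in H_n(M)$, we denote by $\|\alpha\|_T$ the infimum of the $\ell^1$-norms of the cycles in $C_n(Y)_\Gamma$ that represent $\alpha$.

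\section{Stabilizers of incomparable leaves}\label{stabilizer:sec}

This section contains the only argument in which the dimension of the leaves matters.

\begin{varthm}[Theorem~\ref{stabilizer:thm}]
Let $\F$ be a Reebless foliation of a closed oriented $3$-manifold $M$, and let $\lambda,\mu$ be incomparable leaves of $\Ft$. Then the group of the elements of $\pi_1(M)$ that preserve both $\lambda$ and $\mu$ is virtually abelian.
\end{varthm}

\begin{proof}
The arc from $\lambda$ to $\mu$ in $T$ takes a finite, non-zero number of turns, each made of two spokes. An element preserving $\lambda$ and $\mu$ preserves each of these spokes. We may therefore suppose that $\lambda$ and $\mu$ are non-separated. Up to reversing the orientation of $L$, there is an interval
$$
J=(\nu_0,\lambda)=(\nu_0,\mu).
$$
We refer to the end of $J$ that converges to $\lambda$ and $\mu$ as its \emph{top}.

The group in the statement preserves the side of $\lambda$ containing $\mu$. So it preserves the orientation of $L$, and hence that of $\lambda$. It acts freely and properly on the plane $\lambda$, so it is the fundamental group of a surface. If it is not virtually abelian, it contains a free group $H$ of rank two. We assume this and look for a contradiction. The surface $\lambda/H$ has finite type, so we may identify $\lambda$ with $\HH^2$ in such a way that $H$ acts as a Schottky group. For $a\in H\setminus\{1\}$ we set $a^\pm=\lim_{n\to\pm\infty}a^no\in\partial\HH^2$, where $o\in\HH^2$ is a basepoint.

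Say that $a\in H\setminus\{1\}$ is \emph{rising} if $a\nu\geq\nu$ for some points $\nu\in J$ arbitrarily close to the top. Since $H$ preserves the germ of $J$ at the top, at least one of $a$ and $a^{-1}$ is rising, and the conjugates of a rising element are rising. The limit set of $H$ is a Cantor set in which all orbits are dense. Hence there are rising elements $a_1,a_2,b_1,b_2$ such that
$$
a_1^-,\quad b_1^+,\quad a_2^-,\quad b_2^+
$$
are distinct and occur in this cyclic order. We use the $a_i$ to construct a surface, and the $b_j$ to construct a loop that crosses it once.

\smallskip
\emph{The surface.} For $i=1,2$ choose a fundamental segment $\alpha_i$ of the axis of $a_i$, so that the two rays $\bigcup_{n\geq0}a_i^{-n}\alpha_i$ are disjoint. Join their origins by an arc $\alpha_0$ to get a properly embedded line $\ell\subset\lambda$ with ends $a_1^-$ and $a_2^-$. This line separates $b_1^+$ from $b_2^+$. Let $D\subset\lambda$ be the closed half-plane bounded by $\ell$ on the side of $b_1^+$.

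A smooth line field transverse to $\F$ defines a unit speed flow $f_t$ on $\Mt$ that commutes with $H$ and points downwards: $p(f_t(x))<p(x)$ for $t>0$. Let
$$
R=\{f_t(x)\ :\ x\in\ell,\ 0\leq t\leq 1\}.
$$
This is a proper strip. It is contained in leaves $\leq\lambda$ and meets $\lambda$ only along $\ell$. In particular it is disjoint from $\mu$. We regard $Z=D\cup R$ as a locally finite $2$-chain modulo $2$, with boundary $f_1(\ell)$.

We claim that there is $\nu\in J$ such that
\begin{equation}\label{below:eq}
p(x)<\nu\qquad\text{for every }x\in f_1(\ell).
\end{equation}
As $\nu'$ tends to the top of $J$, the open sets $\{\kappa\in L:\kappa<\nu'\}$ increase and exhaust $\{\kappa\in L:\kappa<\lambda\}$. So the compact set $f_1(\alpha_0\cup\alpha_1\cup\alpha_2)$ lies below some $\nu'\in J$. Since $a_i$ is rising, there is $\nu_i\in J$ with $\nu_i\geq\nu'$ and $a_i\nu_i\geq\nu_i$. For every $n\geq0$, the arc $f_1(a_i^{-n}\alpha_i)$ then lies below $a_i^{-n}\nu_i\leq\nu_i$. The claim holds with $\nu=\max\{\nu_1,\nu_2\}$.

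\smallskip
\emph{The loop.} For $j=1,2$ choose $\kappa_j\in J$ with $\kappa_j>\nu$ and $b_j\kappa_j\geq\kappa_j$. Let $\beta_j$ be a path that starts on $\lambda$, descends along a flow line to a leaf of $J$ above $\kappa_j$, moves inside this leaf, and ascends along a flow line to $\mu$. For every $m\geq0$, the path $b_j^m\beta_j$ joins $\lambda$ to $\mu$, meets $\lambda$ only at its initial point, and is contained in leaves $\geq b_j^m\kappa_j\geq\kappa_j>\nu$.

If $m$ is large, then $b_j^m\beta_j$ is disjoint from $R$. Indeed, $R$ is covered by the translates of one compact set under the elements $a_i^{-n}$, $n\geq0$. The action of $H$ on $\Mt$ is proper, so an intersection forces some $a_i^nb_j^m$ to lie in a fixed finite subset of $H$. Then $b_j^mo$ is at bounded distance from $a_i^{-n}o$ in $\HH^2$. For large $m$ this is impossible, since $b_j^+\neq a_i^-$.

The initial point of $b_j^m\beta_j$ tends to $b_j^+$. So for large $m$ it lies in the interior of $D$ if $j=1$, and outside $D$ if $j=2$. Fix such an $m$. Prolong the two paths slightly across $\lambda$, and join the new endpoints by a path in the upper component of $\Mt\setminus\lambda$. Join the other two endpoints by a path in $\mu$. We obtain a loop $C$ that meets $Z$ exactly once, transversely, at an interior point of $D$.

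\smallskip
Let $U$ be the component of $\Mt\setminus\nu$ containing $\lambda$. It is simply connected by van Kampen's theorem, because $\Mt$ and $\nu$ are. The loop $C$ lies in $U$, while $\partial Z$ is disjoint from $U$ by~\eqref{below:eq}. The intersection number of $C$ and $Z$ modulo $2$ is therefore zero, and we have reached a contradiction.
\end{proof}

\begin{cor}\label{amenable:cor}
The stabilizer in $\Gamma$ of every element of $V$ is amenable.
\end{cor}
\begin{proof}
The group $\Gamma$ acts freely on itself and on the set of hairs, so it suffices to consider a turn made of two spokes. Its stabilizer has a subgroup of index at most two that preserves two non-separated leaves, and Theorem~\ref{stabilizer:thm} applies.
\end{proof}

\section{Transverse cycles from monotone cycles}\label{realization:sec}

The idea of filling totally ordered sets of vertices with transverse simplices is already present in~\cite{Cal:norm}. We give a full proof of the version we need.

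\begin{prop}\label{realization:prop}
For every $\alpha\in H_n(M)$ we have $\|\alpha\|_\F\leq\|\alpha\|_T$.
\end{prop}
\begin{proof}
Let $z\in C_n(Y)_\Gamma$ be a cycle representing $\alpha$. Let $\mathcal S$ be the set of the monotone tuples whose orbits appear in $z$, together with all their faces. It consists of finitely many free $\Gamma$-orbits. The entries of these tuples will be called \emph{vertices}.

We first assign a leaf to every vertex $y$. Let $\bar\pi(y)\in T_0$ be the image of $\pi(y)$ under the retraction that collapses the hairs. This retraction preserves comparability, and $\bar\pi(y)$ is either a centre or a point of $\Gamma\lambda_0$. By a \emph{small interval at $y$} we mean an open interval of $L$ that represents the germ at the centre in the first case, and is a neighbourhood of $\bar\pi(y)$ in the second.

If $\bar\pi(y)$ and $\bar\pi(y')$ are comparable, the arc between them extends to a monotone arc that contains small intervals at both $y$ and $y'$. Here we use that, at a centre, the germ is the only direction of its type. Modulo $\Gamma$, only finitely many pairs $(y,y')$ occur in a tuple of $\mathcal S$. So we can choose small intervals $U_y$, equivariantly in $y$, such that for each of these pairs every point of $U_y$ is comparable with every point of $U_{y'}$.

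For $\gamma\in\Gamma$, the fixed set of $\gamma$ in $L$ is locally closed, so its non-interior points form a nowhere dense set. By Baire's theorem we can choose points $\lambda_y\in U_y$, equivariantly in $y$, that avoid all these sets. We can also arrange that different orbits of vertices go to different orbits in $L$. As a consequence:
\begin{enumerate}
\item[$(*)$] if $\lambda_y=\lambda_{y'}$, then $y'=\gamma y$ for some $\gamma$ that is the identity near $\lambda_y$.
\end{enumerate}
For $\sigma=(y_0,\dots,y_k)\in\mathcal S$ the leaves $\lambda_{y_i}$ are totally ordered. Let $I_\sigma\subset L$ be the compact, possibly degenerate, interval that they span.

Next we define maps $\varphi_\sigma\colon\Delta^k\to I_\sigma$. With $h$ as in (F3), set $h_y=h-h(\lambda_y)$ for one vertex $y$ in each orbit, and $h_{\gamma y}=\varepsilon(\gamma)\,h_y\circ\gamma^{-1}$. Each $h_y$ is an increasing local homeomorphism $L\to\R$ that vanishes at $\lambda_y$. For $t=(t_0,\dots,t_k)\in\Delta^k$, let $\varphi_\sigma(t)$ be the unique point $\lambda\in I_\sigma$ such that
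$$
\sum_{i=0}^k t_i\,h_{y_i}(\lambda)=0 .
$$
The maps $\varphi_\sigma$ are continuous, equivariant, and compatible with faces.

We check that $\varphi_\sigma$ is conjugate to an affine function. This is clear if $I_\sigma$ is a point. Otherwise, by $(*)$, there is an increasing embedding $u\colon I_\sigma\to\R$ that differs from $h_{y_i}$ by a constant near $\lambda_{y_i}$, for every $i$. Put $u_i=u(\lambda_{y_i})$. The function $r_i=h_{y_i}/(u-u_i)$ extends to a positive continuous function on $I_\sigma$. Define $\Psi\colon\Delta^k\to\Delta^k$ by
$$
\Psi(t)_i=\frac{t_i\,r_i(\varphi_\sigma(t))}{\sum_j t_j\,r_j(\varphi_\sigma(t))}.
$$
Then $u(\varphi_\sigma(t))=\sum_i u_i\Psi(t)_i$. Moreover $\Psi$ is a homeomorphism. Its inverse sends $s$ to the point with coordinates proportional to $s_i/r_i(\lambda)$, where $u(\lambda)=\sum_i u_is_i$.

Finally we lift the $\varphi_\sigma$ to singular simplices in $\Mt$, by induction on $k$. Suppose that the faces of $\sigma$ have been lifted compatibly. By (F2) and the contractibility of $\R^2$, the lift extends over $\Delta^k$. We do this for one tuple in each orbit, and extend by equivariance. The resulting simplices project to transverse simplices in $M$.

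We have defined an equivariant, augmentation-preserving chain map from the span of $\mathcal S$ to the singular complex of $\Mt$. Since $\Mt$ is contractible, it extends to $C_*(Y)$. So it sends $z$ to a transverse cycle that represents $\alpha$ and has norm at most $\|z\|$.
\end{proof}

\section{Cutting simplices at the turns}\label{cutting:sec}

It remains to compare $\|\cdot\|_T$ with the usual seminorm. For computations it is convenient to use the oriented simplicial chain complex $O_*(V)$ of $K(V)$, with its $\ell^1$-norm. We write $[v_0,\dots,v_n]$ for an oriented simplex, with the convention that this symbol is zero if two entries coincide. We denote by $*$ the join of chains, whenever it is defined. If a vertex $v$ is comparable with all the vertices of a cycle $w$ of positive degree, then $w=\partial(v*w)$, and the simplices of $w$ containing $v$ do not contribute to $v*w$.

\begin{prop}\label{cutting:prop}
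There is a $\Gamma$-equivariant, augmentation-preserving chain map $\theta\colon B_*(\Gamma)\to O_*(V)$ such that $\|\theta_2\|\leq4$ and $\|\theta_3\|\leq7$.
\end{prop}

We prove this in the next two subsections. In general $\theta_1$ is unbounded. To lighten the notation, we identify the elements of $\Gamma$ with their positions, which are distinct endpoints of $T$.

\subsection{Edges and triangles}
We set $\theta_0(x)=[x]$. In degrees $1$, $2$ and $3$ we send the tuples with a repeated entry to zero. If $x\neq x'$, and the arc from $x$ to $x'$ takes the turns $g_1,\dots,g_k$ in this order, we set
$$
\theta_1(x,x')=[x,g_1]+[g_1,g_2]+\dots+[g_k,x'] ,
$$
which means $[x,x']$ when $k=0$.

Let $x_0,x_1,x_2$ be distinct. They span a tripod with branch point $m$. Let $d_i$ be the direction at $m$ towards $x_i$. Let $y_i\in V$ be the last turn taken by the arc from $x_i$ to $m$, or $x_i$ itself if this arc is monotone. Then $y_i$ lies above or below $m$, according to the type of $d_i$. If $d_i$ and $d_j$ have the same type, we denote by $g_{ij}=g_{ji}$ the turn $\{d_i,d_j\}$, whose position is $m$.

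In the cycle $\theta_1\partial(x_0,x_1,x_2)$ the path from $x_i$ to $y_i$ appears twice, with opposite signs. What is left is a short loop, and there are two cases.

\smallskip
\emph{(a) The three directions do not have the same type.} Say that $d_2$ is opposite to $d_0$ and $d_1$. The loop is the quadrilateral $y_0,g_{01},y_1,y_2$, and we set
\begin{equation}\label{square:eq}
\theta_2(x_0,x_1,x_2)=[y_0,g_{01},y_2]+[g_{01},y_1,y_2].
\end{equation}
This changes sign when $x_0$ and $x_1$ are exchanged. We extend it by alternation to the other orderings of the triple.

\smallskip
\emph{(b) The three directions have the same type.} The loop is the hexagon $y_0,g_{01},y_1,g_{12},y_2,g_{20}$. It bounds each of the chains
\begin{align*}
E&=[y_0,g_{01},g_{20}]+[g_{01},g_{12},g_{20}]+[y_1,g_{12},g_{01}]+[y_2,g_{20},g_{12}],\\
E_0&=[y_0,g_{01},g_{12}]+[y_0,g_{12},g_{20}]+[y_1,g_{12},g_{01}]+[y_2,g_{20},g_{12}].
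\end{align*}
We call $E$ the \emph{central} triangulation and $E_0$ the triangulation \emph{flipped at $x_0$}. Permuting the indices cyclically we get $E_1$ and $E_2$. We set
\begin{equation}\label{hexagon:eq}
\theta_2(x_0,x_1,x_2)=\tfrac14\,(E+E_0+E_1+E_2).
\end{equation}

\smallskip
All the triangles above are simplices of $K(V)$. The maps $\theta_1$ and $\theta_2$ are alternating and equivariant, they commute with the boundary, and $\|\theta_2\|\leq4$.

\subsection{Tetrahedra}
The following lemma is the source of the constant $7$.

\begin{lemma}\label{seven:lemma}
Let $x_0,\dots,x_3\in\Gamma$ be distinct. Then the cycle $w=\theta_2\partial(x_0,\dots,x_3)$ bounds a chain of norm at most $7$ in $O_3(V)$.
\end{lemma}
\begin{proof}
Since $w$ is alternating in the $x_i$, we are free to reorder them. The tree they span has two trivalent points or one four-valent point.

\smallskip
\emph{Two trivalent points.} Suppose that $x_0,x_1$ are attached to $m$, and $x_2,x_3$ to $m'\neq m$. For $j=2,3$, let $z_j$ be the last turn taken by the arc from $x_j$ to $m$, or $x_j$ if there is none. Define $z_0,z_1$ in the same way, using the arcs from $x_0,x_1$ to $m'$.

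The triples $(x_0,x_1,x_2)$ and $(x_0,x_1,x_3)$ have the same branch point $m$, the same directions $d_0,d_1,d_2$ at $m$, and the same vertices $y_0,y_1$. They differ only in the third vertex, which is $z_2$ for the first triple and $z_3$ for the second. By~\eqref{square:eq} and~\eqref{hexagon:eq},
$$
\theta_2(x_0,x_1,x_j)=A+P*[z_j]\qquad(j=2,3),
$$
where $A$ and $P$ do not depend on $j$. The $1$-chain $P$ is determined by which of $d_0,d_1$ have the same type as $d_2$:
$$
P=\begin{cases}
[y_0,g_{01}]+[g_{01},y_1]&\text{if neither does},\\
[y_0,g_{12}]&\text{if only $d_1$ does},\\
[g_{20},y_1]&\text{if only $d_0$ does},\\
\frac34[g_{20},g_{12}]+\frac14[g_{20},g_{01}]+\frac14[g_{01},g_{12}]&\text{if both do}.
\end{cases}
$$
In every case $\|P\|\leq2$. Likewise $\theta_2(x_2,x_3,x_i)=A'+P'*[z_i]$ for $i=0,1$, with $\|P'\|\leq2$. Therefore
\begin{equation}\label{join:eq}
w=P*([z_3]-[z_2])+P'*([z_1]-[z_0]).
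\end{equation}

If the arc from $m$ to $m'$ takes a turn, then $z_0=z_1$ and $z_2=z_3$, so $w=0$. Otherwise the arc is monotone, say with $m>m'$. Then $z_0$ is $g_{20}$ if $d_0$ has the type of $d_2$, and is $y_0$ if not; similarly for $z_1$. The list above shows that $\partial P=[z_1]-[z_0]$, and that all the vertices of $P$ have position $\geq m$. In the same way $\partial P'=[z_3]-[z_2]$, and the vertices of $P'$ have position $\leq m'$. So $P*P'$ is a chain in $O_3(V)$ of norm at most $4$, and its boundary is $w$ by~\eqref{join:eq}.

\smallskip
\emph{One four-valent point.} Let $m$ be this point. The directions $d_i$, the vertices $y_i$ and the turns $g_{ij}$ are now the same for all the faces in which they occur.

Suppose that $d_0,d_1$ have one type and $d_2,d_3$ the other. Then~\eqref{join:eq} holds with $z_i=y_i$, $P=[y_0,g_{01}]+[g_{01},y_1]$ and $P'=[y_2,g_{23}]+[g_{23},y_3]$. Again $w$ bounds the chain $P*P'$, which has norm $4$.

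Suppose that $d_3$ is opposite to $d_0,d_1,d_2$. Then $y_3$ is comparable with every vertex of $w$. By~\eqref{square:eq} it belongs to every triangle coming from a face that contains $x_3$. Hence $w$ bounds $[y_3]*w$, whose norm is at most $\|\theta_2(x_0,x_1,x_2)\|\leq4$.

Suppose finally that all four directions have the same type. For $i=0,\dots,3$ let $w_i$ be the cycle obtained from $\partial(x_0,\dots,x_3)$ by using the triangulation flipped at $x_i$ on the three faces containing $x_i$, and the central triangulation on the remaining face. By~\eqref{hexagon:eq},
$$
w=\tfrac14\,(w_0+w_1+w_2+w_3).
$$
The cycle $w_i$ is a triangulated sphere with $16$ triangles. In it the vertex $y_i$ has valence $6$, while each $y_j$ with $j\neq i$ has valence $3$ and is adjacent to the turns $g_{jk}$, $k\neq j$. Cut off the three tetrahedra spanned by these $y_j$ and their neighbours. We are left with a sphere made of $10$ triangles, whose vertices are $y_i$ and the six turns at $m$. These seven vertices are pairwise comparable, and six of the triangles contain $y_i$. So the cone from $y_i$ fills this sphere with $4$ tetrahedra. Thus every $w_i$ bounds a chain of norm at most $7$, and so does $w$.
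\end{proof}

If a quadruple has a repeated entry, $\theta_2$ vanishes on its boundary because it is alternating. For the other quadruples, we define $\theta_3$ by Lemma~\ref{seven:lemma} on one representative of each orbit, and extend by equivariance. Since $B_*(\Gamma)$ is free and $K(V)$ is contractible, $\theta$ extends to all degrees. This proves Proposition~\ref{cutting:prop}.

\subsection{Averaging over the stabilizers}
We now use Corollary~\ref{amenable:cor} to pass from $V$ to the free $\Gamma$-set $Y$.

\begin{lemma}\label{mean:lemma}
Let $n\geq1$ and let $c$ be a bounded $\Gamma$-invariant cocycle on $C_n(Y)$. Then there is a $\Gamma$-invariant cocycle $\bar c$ on $C_n(V)$ such that $\|\bar c\|_\infty\leq\|c\|_\infty$ and $q^*\bar c-c$ is the coboundary of a $\Gamma$-invariant cochain.
\end{lemma}
\begin{proof}
The stabilizer of each $v\in V$ is amenable, so it preserves a mean $\omega_v$ on the bounded functions on $q^{-1}(v)$. Choosing one mean for each orbit, we may assume that $\gamma_*\omega_v=\omega_{\gamma v}$. For a monotone tuple $(v_0,\dots,v_n)$ we set
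$$
\bar c(v_0,\dots,v_n)=\int\!\cdots\!\int c(y'_0,\dots,y'_n)\,d\omega_{v_n}(y'_n)\cdots d\omega_{v_0}(y'_0).
$$
The means are always applied in this order. The formula makes sense because the elements of $q^{-1}(v)$ have the same position as $v$. The cochain $\bar c$ is invariant and $\|\bar c\|_\infty\leq\|c\|_\infty$. A mean has no effect on a function that does not depend on the corresponding variable, so $\bar c$ is a cocycle.

For a monotone tuple $(y_0,\dots,y_{n-1})$ in $Y$ we set
$$
b(y_0,\dots,y_{n-1})=\int\!\cdots\!\int\ \sum_{i=0}^{n-1}(-1)^i\,c(y_0,\dots,y_i,y'_i,\dots,y'_{n-1}),
$$
where each $y'_j$ is averaged with respect to $\omega_{q(y_j)}$, in the same order as before. Again all the tuples involved are monotone, and $b$ is invariant. Applying the cocycle $c$ to the boundary of the standard prism between $(y_0,\dots,y_n)$ and $(y'_0,\dots,y'_n)$, and then averaging, we get $\delta b=q^*\bar c-c$.
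\end{proof}

\subsection{Proof of Theorem~\ref{main:thm}}
The lower bounds are obvious. Let $\alpha\in H_n(M)$ with $n=2$ or $n=3$. By Proposition~\ref{realization:prop}, it suffices to show that $\|\alpha\|_T\leq\|\theta_n\|\cdot\|\alpha\|$.

By the Hahn--Banach theorem, there is a linear functional $c$ on $C_n(Y)_\Gamma$ of norm at most $1$ that vanishes on boundaries and takes the value $\|\alpha\|_T$ on the cycles representing $\alpha$. We view $c$ as an invariant cocycle on $C_n(Y)$, and take $\bar c$ as in Lemma~\ref{mean:lemma}.

Let $j\colon B_*(\Gamma)\to C_*(Y)$ be an equivariant, augmentation-preserving chain map. Let $\alt\colon O_*(V)\to C_*(V)$ be the chain map that sends an oriented simplex to the signed average of its orderings. It is equivariant and does not increase norms. The two maps
$$
q\circ j,\ \ \alt\circ\,\theta\ \colon\ B_*(\Gamma)\to C_*(V)
$$
are equivariantly homotopic, because $B_*(\Gamma)$ is free and $C_*(V)$ is a resolution of $\R$ by Lemma~\ref{contractible:lemma}. Hence, for every cycle $z\in B_n(\Gamma)_\Gamma$ representing $\alpha$,
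$$
\|\alpha\|_T=c(jz)=\bar c(qjz)=\bar c(\alt\theta z)\leq\|\theta_n\|\cdot\|z\| .
$$

Fix a $\Gamma$-equivariant map of sets $\Mt\to\Gamma$. Applying it to the vertices of lifted simplices, we turn any singular cycle representing $\alpha$ into such a cycle $z$, without increasing the norm. Therefore $\|\alpha\|_T\leq\|\theta_n\|\cdot\|\alpha\|$, and Proposition~\ref{cutting:prop} gives the constants $4$ and $7$. \qed

\subsection{Proof of Corollaries~\ref{volume:cor} and~\ref{graph:cor}}
A taut foliation of a hyperbolic manifold is Reebless, and $\|M\|=\vol(M)/v_3$. Moreover, hyperbolic Dehn filling decreases volume~\cite[Chapter 6]{Thurston}. Together with Theorem~\ref{main:thm}, these facts give Corollary~\ref{volume:cor}.

A manifold with a Reebless foliation is aspherical by (F1). By geometrization and the additivity of the simplicial volume along incompressible tori~\cite{Gromov,Soma}, its simplicial volume is zero exactly when it has no hyperbolic piece, that is, when it is a graph manifold. By Theorem~\ref{main:thm}, this happens exactly when $\|M\|_\F=0$. \qed

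\begin{thebibliography}{BBF{\etalchar{+}}14}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[Bar98]{Barbot}
T.~Barbot, \emph{Actions de groupes sur les $1$-vari\'et\'es non s\'epar\'ees et feuilletages de codimension un}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{7} (1998), 559--597.

\bibitem[BBF+14]{BBFIPP}
M.~Bucher, M.~Burger, R.~Frigerio, A.~Iozzi, C.~Pagliantini, and M.~B. Pozzetti, \emph{Isometric embeddings in bounded cohomology}, J. Topol. Anal. \textbf{6} (2014), 1--25.

\bibitem[Cal00]{Cal:norm}
D.~Calegari, \emph{The Gromov norm and foliations}, Geom. Funct. Anal. \textbf{10} (2000), 1423--1447.

\bibitem[Cal01]{Cal:smoothing}
D.~Calegari, \emph{Leafwise smoothing laminations}, Algebr. Geom. Topol. \textbf{1} (2001), 579--585.

\bibitem[Cal03]{Cal:problems}
D.~Calegari, \emph{Problems in foliations and laminations of $3$-manifolds}, Topology and geometry of manifolds, Proc. Sympos. Pure Math. \textbf{71}, Amer. Math. Soc., 2003, 297--335.

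\bibitem[Cal07]{Cal:book}
D.~Calegari, \emph{Foliations and the geometry of $3$-manifolds}, Oxford University Press, 2007.

\bibitem[Gab99]{Gabai}
D.~Gabai, \emph{Essential laminations and Kneser normal form}, J. Differential Geom. \textbf{53} (1999), 517--574.

\bibitem[Gro82]{Gromov}
M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{56} (1982), 5--99.

\bibitem[HR57]{HR}
A.~Haefliger and G.~Reeb, \emph{Vari\'et\'es (non s\'epar\'ees) \`a une dimension et structures feuillet\'ees du plan}, Enseign. Math. (2) \textbf{3} (1957), 107--125.

\bibitem[Jun97]{Jungreis}
D.~Jungreis, \emph{Chains that realize the Gromov invariant of hyperbolic manifolds}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 643--648.

\bibitem[Kan14]{Kano}
Y.~Kano, \emph{Taut foliations and the action of the fundamental group on leaf spaces and universal circles}, Pacific J. Math. \textbf{267} (2014), 399--416.

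\bibitem[Kue03]{Kuessner}
T.~Kuessner, \emph{Efficient fundamental cycles of cusped hyperbolic manifolds}, Pacific J. Math. \textbf{211} (2003), 283--313.

\bibitem[Nov65]{Novikov}
S.~P. Novikov, \emph{The topology of foliations}, Trudy Moskov. Mat. Obshch. \textbf{14} (1965), 248--278.

\bibitem[Pal78]{Palmeira}
C.~F.~B. Palmeira, \emph{Open manifolds foliated by planes}, Ann. of Math. (2) \textbf{107} (1978), 109--131.

\bibitem[RS01]{RS}
R.~Roberts and M.~Stein, \emph{Group actions on order trees}, Topology Appl. \textbf{115} (2001), 175--201.

\bibitem[Som81]{Soma}
T.~Soma, \emph{The Gromov invariant of links}, Invent. Math. \textbf{64} (1981), 445--454.

\bibitem[Thu79]{Thurston}
W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\end{thebibliography}

\end{document}
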